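\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,nomarginpar]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Ury}{\mathbb U}
\newcommand{\cantor}{\mathbf C}
\newcommand{\cP}{\mathcal P}
\newcommand{\eps}{\varepsilon}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\tip}{top}

\title[Conjugacy of minimal homeomorphisms]{Conjugacy of Minimal Homeomorphisms on the Fra\"iss\'e Fence and on the Infinite Torus}
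\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
\v Cin\v c, Darji and Vejnar found uncountably many pairwise non-conjugate minimal homeomorphisms of the Fra\"iss\'e fence, a one-dimensional plane compactum. We determine the exact complexity of conjugacy for minimal homeomorphisms of this space: every orbit equivalence relation of a Polish group action is Borel reducible to it. Thus Sabok's conjecture on minimal systems, recently proved by coding arbitrary compacta into the topology of the phase space, holds already on a single space of the least possible dimension. We prove the same result for minimal homeomorphisms of the infinite-dimensional torus, which answers a question of Vejnar.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

How hard is it to tell apart the minimal homeomorphisms of a given compact space? On the circle the rotation number suffices. On the Cantor space the problem is exactly as hard as isomorphism of countable graphs. On any compact metric space, conjugacy is the orbit equivalence relation of a Polish group action. The worst possibility is therefore that it is \emph{complete}, meaning that every such orbit equivalence relation is Borel reducible to it. In this paper we show that the worst possibility occurs for minimal homeomorphisms of two concrete spaces: the Fra\"iss\'e fence and the infinite-dimensional torus.

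\subsection{Spaces}

A smooth fence is a compact subset of the product of a Cantor space and an interval, so its components are points and vertical arcs. Basso and Camerlo \cite{BC} developed the theory of these spaces and discovered a generic one, the \emph{Fra\"iss\'e fence}. It is the unique smooth fence in which every subcontinuum is a limit of nondegenerate components. Its one-sided relative is the \emph{Lelek fence}, whose arcs stand on a Cantor set and have a dense set of upper endpoints. These endpoints form a copy of the complete Erd\H os space \cite{KOT}.

Camerlo and Gao \cite{CaG} proved that homeomorphism of zero-dimensional compacta is bireducible with isomorphism of countable graphs. Zielinski \cite{Zie} proved that homeomorphism of arbitrary compacta is complete. His spaces are infinite-dimensional, and the finite-dimensional problem was expected to be strictly simpler; see \cite{ChG} and the discussion in \cite{Vej}.

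The first part of the paper shows that fences are rich enough to carry every Polish group action. We introduce a group $\Gamma$ acting on the Lelek fence and approximated by its finite subgroups. We construct a map from the upper endpoints to the Urysohn space along which every isometry lifts to an element of $\Gamma$ (Theorem~\ref{thm:lift}). From this we obtain a family of fences, all retracts of one fence $W$, whose homeomorphism relation is complete (Theorem~\ref{thm:fences}). For the dynamics it is essential that the required homeomorphisms come from the closure of one locally finite subgroup of $\Homeo(W)$.

\subsection{Dynamics on spaces}

Minimal homeomorphisms of fences go back to Floyd \cite{Flo}. \v Cin\v c, Darji and Vejnar \cite{CDV} gave a general method for lifting Cantor dynamics to fences. By lifting odometers they obtained the first minimal homeomorphisms of the Fra\"iss\'e fence, and uncountably many conjugacy classes of them \cite[Theorem~8.3 and Corollary~8.4]{CDV}. Their examples are distinguished by the underlying odometers.

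Conjugacy is complete for homeomorphisms of the Hilbert cube \cite{BV}, and even for the chaotic ones \cite{Vej}. Sabok conjectured that it is complete for minimal systems when the phase space is allowed to vary; see \cite{LP,Vej}. Li and Peng \cite{LP} showed that minimal systems are not classifiable by countable structures, and Peng \cite{Peng} showed this for minimal homeomorphisms of the torus. For Cantor minimal systems, conjugacy is not Borel \cite{DGKKK} and is in fact bireducible with graph isomorphism \cite{DaiC}.

The work closest to ours is the recent proof of Sabok's conjecture by Dai, Deng, Shi, Wu and Yang \cite{DaiM}. They store an arbitrary compactum in the topology of the nondegenerate components of a minimal system, so their non-conjugate examples live on non-homeomorphic spaces. This leaves two questions. Is finite dimension enough? Is one space enough? Vejnar \cite{Vej} raised the second question, and asked in particular for the complexity of conjugacy of minimal homeomorphisms of the infinite-dimensional torus \cite[Question~1.2]{Vej}.

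In Section~\ref{sec:general} we describe how to blow up a minimal system along a wandering closed set (Theorem~\ref{thm:general}). The scheme of realizing finite permutations as symmetries of a fixed minimal system, and extending them to the closure of a graph, is also the one used in \cite{DaiM}. Products of finite groups play a related role in the work of Laskowski and Ulrich \cite{LU}. What we add is a supply of suitable fibers and control of the topological type of the resulting space.

In Section~\ref{sec:fraisse} we prove that \emph{conjugacy of minimal homeomorphisms of the Fra\"iss\'e fence is complete} (Theorem~\ref{thm:fraisse}). This answers both questions at once. The dimension is optimal: zero-dimensional systems are classifiable by countable structures through Stone duality, while complete relations are not \cite{Hjo}.

In Section~\ref{sec:torus} we answer Vejnar's question by proving that \emph{conjugacy of minimal homeomorphisms of the infinite-dimensional torus is complete} (Theorem~\ref{thm:torus}). Here the space is connected, so the finite groups cannot be placed on separate clopen sets. We interpolate between them by rotations of a Hilbert ball.

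\section{Fences and Borel reducibility}

We write $\N=\{0,1,\dots\}$ and $[n]=\{0,\dots,n-1\}$, and we identify $2^S$ with the set of subsets of $S$. The letter $\cantor$ denotes a Cantor space. Compact spaces are metrizable and $\dist$ denotes a fixed compatible metric. Finite products carry the maximum metric.

\subsection{Definition of fences}

\begin{definition}
A \emph{fence} is a nonempty compact subset of $\cantor\times[0,1]$ whose nonempty vertical sections, called \emph{fibers}, are points or arcs. The second coordinate is the \emph{height}. A map between subsets of fences is \emph{order preserving} if it maps each fiber into a fiber and is nondecreasing on it.
\end{definition}

The fibers of a fence are its components. Up to homeomorphism, these are the smooth fences of \cite[Theorem~4.2]{BC}. We use the following characterization.

\begin{theorem}[{\cite[Theorem~5.3]{BC}}]\label{thm:BC}
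A fence is homeomorphic to the Fra\"iss\'e fence if and only if it has the following property.
\begin{itemize}
\item[$(\star)$] For any two points $\xi,\xi'$ of one component, possibly equal, there is a sequence of nondegenerate components whose two endpoints converge to $\xi$ and $\xi'$, respectively.
\end{itemize}
\end{theorem}

\subsection{Borel reducibility}

A \emph{Borel reduction} between equivalence relations on standard Borel spaces is a Borel map such that two points are equivalent exactly when their images are. See \cite{Gao} for background. For a compact space $X$, the minimal homeomorphisms form a conjugation-invariant $G_\delta$ subset of the Polish group $\Homeo(X)$. Their conjugacy is thus an orbit equivalence relation. Every Borel action of a Polish group is Borel isomorphic to a continuous action on a Polish space \cite[Theorem~5.2.1]{BK}. So, to prove completeness, it suffices to reduce the following relation.

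\smallskip
\emph{For the rest of the paper we fix a continuous action of a Polish group $G$ on a Polish space $\cP$. We write $a\sim a'$ if $a,a'\in\cP$ lie in the same orbit.}

\section{Group actions that lift to the Lelek fence}\label{sec:lift}

In this section we define the group $\Gamma$ and translate the relation $\sim$ into a relation between sequences of closed sets (Proposition~\ref{prop:sets}).

\subsection{The group $\Gamma$}

Fix a function $w:\N\to\mathbb Q_{>0}$ that takes every positive rational value infinitely often. For $x\subseteq\N$ put $w(x)=\sum_{i\in x}w(i)\in[0,\infty]$, and let
\[
E=\{x\subseteq\N:w(x)<\infty\},\qquad d(x,y)=w(x\sd y).
\]
Then $(E,d)$ is a complete metric space in which the countable set $D$ of finite subsets of $\N$ is dense.

Let $\Gamma$ be the group of all maps
\[
h(x)=\sigma(x)\sd v,
\]
where $v\in E$ and $\sigma$ is a permutation of $\N$ preserving the weight $w$. It acts on $E$ by isometries and on $2^\N$ by homeomorphisms. Let $\Gamma_n$ be the finite subgroup in which $v$ and the support of $\sigma$ are contained in $[n]$.

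For every $h\in\Gamma$ we fix \emph{approximants} $h_n\in\Gamma_n$ of the form $h_n(x)=\sigma_n(x)\sd(v\cap[n])$. Here $\sigma_n$ is a weight-preserving permutation of $[n]$ that agrees with $\sigma$ on $[n]\cap\sigma^{-1}[n]$.

Since $w$ is lower semicontinuous on $2^\N$, the set
\[
L=\{(x,t)\in2^\N\times[0,1]:t\le e^{-w(x)}\}
\]
is a fence. Let $L_x$ be its fiber over $x$, and put $\tip(x)=(x,e^{-w(x)})$ for $x\in E$. For $h\in\Gamma$, let $\hat h:L\to L$ map each $L_x$ linearly onto $L_{hx}$. The next lemma shows in particular that $L$ is a Lelek fence.

\begin{lemma}\label{lem:lelek}
\leavevmode
\begin{enumerate}
\item The map $\tip:E\to L$ is a topological embedding, $\tip(D)$ is dense in $L$, and $L$ has no isolated points.
\item The maps $\hat h$ form an action of $\Gamma$ by homeomorphisms, and $\hat h\circ\tip=\tip\circ h$.
\item For $h\in\Gamma$ we have $h_n\to h$ pointwise on $E$ and $\hat h_n\to\hat h$ uniformly on $L$.
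\end{enumerate}
\end{lemma}

\begin{proof}
We have $d(x,y)=w(y)-w(x)+2w(x\setminus y)$. Hence $y\to x$ in $E$ if and only if $y\to x$ in $2^\N$ and $w(y)\to w(x)$. Any point $(x,t)\in L$ is a limit of distinct points $\tip((x\cap[n])\cup\{i_n\})$, where $i_n\ge n$ has a suitable weight. This proves (1).

The function
\[
b_h(x)=w(v\setminus\sigma x)-w(v\cap\sigma x)
\]
is continuous on $2^\N$ because $w(v)<\infty$. Since $w(hx)=w(x)+b_h(x)$, we have $\hat h(x,t)=(hx,te^{-b_h(x)})$, and (2) follows.

Finally, $\sigma_n\to\sigma$ and $\sigma_n^{-1}\to\sigma^{-1}$ pointwise. So $h_n\to h$ and $b_{h_n}\to b_h$ uniformly on $2^\N$. Moreover, the isometries $h_n$ converge to $h$ in the metric $d$ at each point of $D$, hence at each point of $E$.
\end{proof}

\subsection{Lifting isometries of the Urysohn space}

Let $(\Ury,d)$ be the Urysohn space; see \cite{Gao}. If $A\subseteq A'$ are nonempty finite metric spaces, then every $1$-Lipschitz map $\rho:A\to\Ury$ has a $1$-Lipschitz extension to $A'$. Indeed, for a new point $b$, the function $u\mapsto\min_{x\in A}(d(u,\rho x)+d(x,b))$ describes a one-point metric extension of $\rho(A)$, and this extension is realized in $\Ury$.

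Give $G$ a compatible left-invariant metric. By the Kat\v etov construction \cite{Usp,Gao}, we may regard $G$ as a metric subspace of $\Ury$ in such a way that every left translation extends to a surjective isometry of $\Ury$.

\begin{definition}
A $1$-Lipschitz map $\pi:E\to\Ury$ is \emph{generic} if the following holds. Let $S\subseteq S^+\subseteq\N$ be finite, let $\rho:2^{S^+}\to\Ury$ be a $1$-Lipschitz map that agrees with $\pi$ on $2^S$, and let $\delta>0$. Then there is a weight-preserving injection $j:S^+\to\N$, equal to the identity on $S$, such that $d(\pi(jx),\rho(x))<\delta$ for all $x\subseteq S^+$.
\end{definition}

\begin{lemma}\label{lem:generic}
There is a generic map $\pi$ with $\pi(\emptyset)=1_G$.
\end{lemma}

\begin{proof}
We define $\pi$ on $2^{I_n}$ for finite sets $\emptyset=I_0\subseteq I_1\subseteq\cdots$. At step $n$ we treat one triple $(S,S^+,\rho)$ as in the definition, with $S\subseteq I_n$. Choose $j$ so that $j(S^+\setminus S)$ misses $I_n$, and put $\pi(jx)=\rho(x)$ for $x\subseteq S^+$. For such $x$ and for $y\subseteq I_n$,
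\[
d(y,jx)=d(y,x\cap S)+d(x\cap S,x)\ge d(\pi y,\rho x).
\]
So $\pi$ is $1$-Lipschitz on $2^{I_n}\cup2^{jS^+}$. Extend it to a $1$-Lipschitz map on $2^{I_{n+1}}$, where $I_{n+1}=I_n\cup jS^+\cup\{n\}$.

Once $\pi$ is defined on $2^S$, the possible maps $\rho$ for a given $S^+$ form a separable space. By bookkeeping we can treat a countable dense set of them for every pair $S\subseteq S^+$. The continuous extension of $\pi$ from $D$ to $E$ is then generic.
\end{proof}

The next proof is an approximate back-and-forth argument, of the kind used for metric Fra\"iss\'e limits \cite{BY}. An error of size $\eps$ is corrected by adding one coordinate of weight $\eps$.

\begin{theorem}\label{thm:lift}
If $\pi$ and $\pi'$ are generic, then $\pi'h=\pi$ for some $h\in\Gamma$. Consequently, for every generic $\pi$ and every surjective isometry $g$ of $\Ury$, there is $h\in\Gamma$ with $\pi h=g\pi$.
\end{theorem}

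\begin{proof}
For finite $S,S'\subseteq\N$, a \emph{face map} $\alpha:2^S\to2^{S'}$ is a map $\alpha(x)=\sigma(x)\sd v$, where $\sigma:S\to S'$ is a weight-preserving injection and $v\subseteq S'$. Face maps are isometric.

\smallskip
\emph{Claim.} Let $\eps>0$ be rational, let $\delta>0$, and let $\alpha:2^S\to2^{S'}$ be a face map with $d(\pi'\alpha x,\pi x)\le\eps$ for all $x$. Then there are a finite set $S''\supseteq S$, a face map $\beta:2^{S'}\to2^{S''}$ and an index $i\notin S$ of weight $\eps$ such that
\[
\beta\alpha x=x\cup\{i\}\quad(x\subseteq S),\qquad d(\pi\beta y,\pi'y)\le\delta\quad(y\subseteq S').
\]

To prove this, choose a weight-preserving injection $\tau:S'\to\N$ with $\tau\sigma=\id_S$, and an index $i_0\notin\tau(S')$ of weight $\eps$. Put $S^+=\tau(S')\cup\{i_0\}$ and $\beta_0y=\tau(y\sd v)\cup\{i_0\}$. Then $\beta_0\alpha x=x\cup\{i_0\}$. Define $\rho(x)=\pi(x)$ for $x\subseteq S$ and $\rho(\beta_0y)=\pi'(y)$ for $y\subseteq S'$. This map is $1$-Lipschitz, since
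\[
d(x,\beta_0y)=\eps+d(\alpha x,y)\ge d(\pi x,\pi'\alpha x)+d(\pi'\alpha x,\pi'y)\ge d(\pi x,\pi'y).
\]
Extend $\rho$ to $2^{S^+}$ and let $j$ be given by the genericity of $\pi$. Then $\beta=j\beta_0$ proves the claim. Note that $S''$ may be enlarged at will.

\smallskip
Let $\pi_n=\pi$ for even $n$ and $\pi_n=\pi'$ for odd $n$. Choose a summable sequence of positive rationals $\eps_n$ with $\eps_0\ge d(\pi\emptyset,\pi'\emptyset)$. Start with $S_0=S_1=\emptyset$ and apply the claim alternately to $\pi$ and $\pi'$. We obtain face maps $\alpha_n:2^{S_n}\to2^{S_{n+1}}$, say $\alpha_nx=\sigma_n(x)\sd v_n$, and indices $i_n$ of weight $\eps_n$, such that
\[
S_{n+2}\supseteq S_n\cup[n],\qquad \alpha_{n+1}\alpha_nx=x\cup\{i_n\},\qquad d(\pi_{n+1}\alpha_nx,\pi_nx)\le\eps_n.
\]
The middle identity gives $\sigma_{n+1}\sigma_n=\id_{S_n}$. Hence $\sigma_{n+2}$ extends $\sigma_n$, and $\sigma=\bigcup_n\sigma_{2n}$ is a weight-preserving permutation with inverse $\bigcup_n\sigma_{2n+1}$. Computing $\alpha_{n+2}\alpha_{n+1}\alpha_n\emptyset$ in two ways gives $\alpha_{n+2}\{i_n\}=v_n\cup\{i_{n+1}\}$. So $d(v_{n+2},v_n)\le\eps_n+\eps_{n+1}$, and $v_{2n}$ converges to some $v\in E$.

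Put $hx=\sigma(x)\sd v$. For $x\in D$ we have $\alpha_{2n}x\to hx$, so $\pi'hx=\pi x$. By continuity $\pi'h=\pi$ on $E$. The last assertion holds because $g\pi$ is generic.
\end{proof}

\subsection{Closed sets as invariants}

Fix $\pi$ as in Lemma~\ref{lem:generic} and a basis $(V_m)_{m\ge1}$ of $\cP$ with $V_1=\cP$. Since $G$ is Polish, $A=\pi^{-1}(G)$ is a nonempty $G_\delta$ subset of $E$. For $a\in\cP$ and $m\ge1$ let
\[
A_m(a)=\{x\in A:\pi(x)^{-1}\cdot a\in V_m\}.
\]

\begin{proposition}\label{prop:sets}
Let $\iota$ be a topological embedding of $E$ into a compact space $N$, and let $F_m(a)$ be the closure of $\iota(A_m(a))$ in $N$.
\begin{enumerate}
\item Each map $a\mapsto F_m(a)$ into the hyperspace of closed subsets of $N$ is Borel.
\item If $a\sim a'$, then some $h\in\Gamma$ satisfies $hA_m(a)=A_m(a')$ for all $m$.
\item If a homeomorphism $\psi$ of $N$ satisfies $\psi F_m(a)=F_m(a')$ for all $m$, then $a\sim a'$.
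\end{enumerate}
\end{proposition}

\begin{proof}
For (1), let $V\subseteq N$ be open. The set of those $a$ for which $F_m(a)$ meets $V$ is the union of the open sets $\pi(x)V_m$ over $x\in A\cap\iota^{-1}(V)$.

For (2), let $a'=g\cdot a$. Extend the left translation by $g$ to $\Ury$ and lift it to $h\in\Gamma$ by Theorem~\ref{thm:lift}. Then $hA=A$, and $\pi(hx)^{-1}\cdot a'=\pi(x)^{-1}\cdot a$ for $x\in A$.

For (3), note that $\iota(A)$ is a dense $G_\delta$ subset of $F_1(a)=F_1(a')$. By the Baire category theorem there are $x,x'\in A$ with $\psi\iota(x)=\iota(x')$. Suppose that $\pi(x)^{-1}\cdot a\in V_m$. Then $\iota(x')\in F_m(a')$, so $x'$ is in the closure of $A_m(a')$ in $A$. Hence $\pi(x')^{-1}\cdot a'\in\overline{V_m}$. As this holds for all such $m$, we get $\pi(x)^{-1}\cdot a=\pi(x')^{-1}\cdot a'$.
\end{proof}

\section{Homeomorphism types of fences}\label{sec:fences}

In this section we record the sets $F_m(a)\subseteq L$ in the topology of one fence. As in \cite{Zie}, a closed set is marked by small clopen pieces accumulating on it. We have to do this while keeping the approximation by finite groups.

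\subsection{The fence $W$}

Fix a point $0\in\cantor$ and pairwise disjoint nonempty clopen sets $C_s\subseteq\cantor\setminus\{0\}$, $s\in D$, that converge to $0$ as $s\to\infty$. Here $s\to\infty$ means that $s$ leaves every finite subset of $D$. Fix homeomorphisms $\iota_s:\cantor\to C_s$ and put
\[
W=(L\times\{0\})\cup\bigcup_{s\in D}(L_s\times C_s)\subseteq L\times\cantor.
\]
This is a fence, with the height inherited from $L$. We identify $L$ with $L\times\{0\}$.

Let $h\in\Gamma$ and let $\beta$ be a permutation of $D$. We call $(h,\beta)$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\dist(\tip(\beta s),\hat h\tip(s))\to0\quad\text{as }s\to\infty.
\end{equation}
In that case let $[h,\beta]:W\to W$ be equal to $\hat h$ on $L$. On $L_s\times C_s$ let it be the product of the linear map of $L_s$ onto $L_{\beta s}$ with $\iota_{\beta s}\iota_s^{-1}$. On this piece, the first coordinate of $[h,\beta]$ differs from $\hat h$ by at most the distance in \eqref{eq:adm}. So $[h,\beta]$ is an order-preserving homeomorphism of $W$. Admissible pairs compose coordinatewise.

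Let $\Lambda_n$ consist of all $[h,\beta]$ such that $h\in\Gamma_n$ and $\beta=h$ on $D\setminus2^{[n]}$. These are increasing finite groups. Let $\overline\Lambda$ be the closure of their union in $\Homeo(W)$.

\begin{lemma}\label{lem:closure}
For every $h\in\Gamma$ there is an admissible pair $(h,\beta)$ with $[h,\beta]\in\overline\Lambda$. If $(\id,\tau)$ is admissible and $\tau$ is an involution, then $[\id,\tau]\in\overline\Lambda$.
\end{lemma}

\begin{proof}
The set $\{s\in D:\max s=n\}$ is $\Gamma_n$-invariant. Let $\beta=h_n$ on this set, and let $\beta\emptyset=\emptyset$. By Lemma~\ref{lem:lelek}(3), the pair $(h,\beta)$ is admissible. Let $\beta_n$ be equal to $\beta$ on $2^{[n]}$ and to $h_n$ elsewhere. Then $[h_n,\beta_n]\in\Lambda_n$ agrees with $[h,\beta]$ on the pieces indexed by $2^{[n]}$. On the rest of $W$, the first coordinates of both maps are uniformly close to $\hat h$, and the second coordinates are uniformly close to $0$, when $n$ is large. Thus $[h_n,\beta_n]\to[h,\beta]$.

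Likewise, $[\id,\tau]$ is the limit of the maps $[\id,\tau_n]$, where $\tau_n$ is the product of the first $n$ transpositions of $\tau$.
\end{proof}

\subsection{Colourings}

For $m\in\N$, let $J_m\subseteq\cantor$ be a copy of the space obtained by identifying a point of a Cantor space with the last point of the ordinal $\omega^{m+1}+1$. Call the identified point the \emph{junction}. Fix retractions $r_m:\cantor\to J_m$.

A \emph{colouring} is a map $c:D\to\N$, and its \emph{support} is $\{s:c(s)\neq0\}$. It determines a retraction $q_c$ of $W$, equal to the identity on $L$ and to $\id\times\iota_sr_{c(s)}\iota_s^{-1}$ on $L_s\times C_s$. The image of $q_c$ is the fence
\[
M_c=L\cup\bigcup_{s\in D}\bigl(L_s\times\iota_s(J_{c(s)})\bigr).
\]
The map $q_c$ is order preserving and depends continuously on $c\in\N^D$. For admissible $(h,\beta)$ we have
\begin{equation}\label{eq:equiv}
[h,\beta]\,q_c=q_{c\circ\beta^{-1}}\,[h,\beta].
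\end{equation}

\begin{definition}
A colouring $c$ \emph{codes} a sequence $(F_m)_{m\ge1}$ of closed subsets of $L$ if:
\begin{enumerate}
\item for $m\ge1$, every point of $F_m$ is an accumulation point of $\tip(c^{-1}(m))$, and $c^{-1}(m)=\emptyset$ if $F_m=\emptyset$;
\item $\dist(\tip(s),F_{c(s)})\to0$ as $s\to\infty$ in the support of $c$;
\item $\tip(c^{-1}(0))$ is dense in $L$.
\end{enumerate}
\end{definition}

In this case $F_m$ is exactly the set of accumulation points of $\tip(c^{-1}(m))$. If $(h,\beta)$ is admissible, then $c\circ\beta^{-1}$ codes $(\hat hF_m)$.

\begin{lemma}\label{lem:codes}
Every sequence $(F_m)$ has a code, and the code can be chosen as a Borel function of the sequence. If $c$ and $c'$ code the same sequence, then $gq_c=q_{c'}g$ for some $g\in\overline\Lambda$.
\end{lemma}

\begin{proof}
Call a subset of $D$ dense if its image under $\tip$ is dense in $L$. Since $L$ has no isolated points, any two dense sets contain disjoint dense subsets.

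Let $D'\subseteq D$ be a dense set with dense complement. Enumerate the pairs $(m,k)$ with $1\le m\le k$. For each pair in turn, if $F_m\ne\emptyset$, take the first finite subset of $D'$ that is disjoint from those already chosen and whose image is within Hausdorff distance $1/k$ of $F_m$. Give its elements colour $m$. Give colour $0$ to everything that is never chosen. This is a code with support in $D'$, and the procedure is Borel.

Suppose that $c$ and $c'$ code the same sequence and have disjoint supports. We match the supports by going back and forth. At step $k$, take the first unmatched element $s$ on one side, say of colour $m$. By (1) we can match it with an unmatched $s'$ of colour $m$ on the other side such that
\[
\dist(\tip(s),\tip(s'))<\dist(\tip(s),F_m)+1/k.
\]
Let $\tau$ exchange matched elements and fix all others. By (2), $(\id,\tau)$ is admissible, and $c'=c\circ\tau^{-1}$. Now apply Lemma~\ref{lem:closure} and \eqref{eq:equiv}.

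In general, choose disjoint dense sets $D_1\subseteq c^{-1}(0)$ and $D_2\subseteq(c')^{-1}(0)$, and codes $c_1,c_2$ supported in them. Apply the previous case to $(c,c_1)$, $(c_1,c_2)$ and $(c_2,c')$.
\end{proof}

Apply Proposition~\ref{prop:sets} to $\tip:E\to L$. Choose a code $c_a$ of $(F_m(a))$ as a Borel function of $a$, and abbreviate $q_{c_a}$ and $M_{c_a}$ to $q_a$ and $M_a$.

\begin{theorem}\label{thm:fences}
For $a,a'\in\cP$ the following are equivalent:
\begin{enumerate}
\item $a\sim a'$;
\item $gq_a=q_{a'}g$ for some $g\in\overline\Lambda$;
\item the fences $M_a$ and $M_{a'}$ are homeomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Take $h$ from Proposition~\ref{prop:sets}(2) and $\beta$ from Lemma~\ref{lem:closure}. Both $c_a\circ\beta^{-1}$ and $c_{a'}$ code $(F_m(a'))$, so (2) follows from \eqref{eq:equiv} and Lemma~\ref{lem:codes}. If (2) holds, then $g(M_a)=M_{a'}$, which gives (3).

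Assume that $\psi:M_a\to M_{a'}$ is a homeomorphism. The space of components of $M_a$ consists of $2^\N$ and a clopen copy of $J_{c_a(s)}$ for each $s\in D$. In this space, intersect the perfect kernel with the closure of the set of isolated points. The intersection consists of $2^\N$ and the junctions, and the junctions are its isolated points. A junction of colour $m$ has Cantor--Bendixson rank $m+1$ in the closure of the set of isolated points. Therefore $\psi(L)=L$, and $\psi$ maps the fibers over junctions of colour $m$ onto the fibers of the same kind in $M_{a'}$.

The set $L^0=2^\N\times\{0\}\subseteq L$ is the closure of the union of the degenerate components, so $\psi(L^0)=L^0$. For $m\ge1$, consider the endpoints of the fibers over junctions of colour $m$. Their accumulation points outside $L^0$ form the set $F_m(a)\setminus L^0$. This set is dense in $F_m(a)$, because $\tip(E)$ misses $L^0$. Hence $\psi F_m(a)=F_m(a')$ for all $m$, and Proposition~\ref{prop:sets}(3) gives (1).
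\end{proof}

\section{General theorem}\label{sec:general}

In this section $W$ is an arbitrary nonempty compact space. We insert continuous images of $W$ as fibers over a minimal system.

Let $T$ be a minimal homeomorphism of a compact space $Z$. Let $\Sigma\subseteq Z$ be a nonempty closed set whose iterates $T^j\Sigma$, $j\in\Z$, are pairwise disjoint. Let $f:Z\setminus\Sigma\to W$ be continuous.

\begin{definition}
The map $f$ is \emph{full} if the closure of its graph contains $\Sigma\times W$. A homeomorphism $g$ of $W$ is \emph{realized} if there is a homeomorphism $R$ of $Z$ with $RT=TR$ and $R\Sigma=\Sigma$ such that
\[
\dist\bigl(f(Rz),g(f(z))\bigr)\to0\quad\text{as }\dist(z,\Sigma)\to0.
\]
\end{definition}

For $q\in C(W,W)$ put
\[
X_q=\bigl\{(z,(m_j))\in Z\times q(W)^\Z:\ m_j=qf(T^jz)\text{ whenever }T^jz\notin\Sigma\bigr\}.
\]
This set is compact and invariant under the homeomorphism $\tilde T(z,(m_j))=(Tz,(m_{j+1}))$ of $Z\times W^\Z$. Let $T_q$ be the restriction of $\tilde T$ to $X_q$. The fiber of $X_q$ over $z$ is a copy of $q(W)$ if the orbit of $z$ meets $\Sigma$, and is a point otherwise.

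Two points of a system are \emph{doubly asymptotic} if the distance between their $j$-th iterates tends to $0$ as $|j|\to\infty$. This is an equivalence relation, and conjugacies preserve it.

\begin{theorem}\label{thm:general}
Suppose that $f$ is full.
\begin{enumerate}
\item Each $T_q$ is minimal, and any two points of $X_q$ over the same point of $Z$ are doubly asymptotic.
\item If a realized homeomorphism $g$ carries the partition of $W$ into point preimages of $q$ onto the corresponding partition for $q'$, then $T_q$ and $T_{q'}$ are conjugate.
\item Let $a\mapsto q_a$ be a Borel map from $\cP$ to $C(W,W)$ such that every $X_{q_a}$ is homeomorphic to one space $X$. Then there is a Borel map $a\mapsto T_a\in\Homeo(X)$ with $T_a$ conjugate to $T_{q_a}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) Fullness implies that $\Sigma$ is nowhere dense. So the set $Z_0$ of points whose orbits miss $\Sigma$ is dense. We show that the points over $Z_0$ are dense in $X_q$. Let $(z,(m_j))\in X_q$ with $T^iz\in\Sigma$. By fullness and continuity of $f$, there are $z_k\in Z_0$ with $z_k\to z$ and $qf(T^iz_k)\to m_i$. For $j\neq i$ we have $qf(T^jz_k)\to m_j$ by continuity.

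A nonempty closed invariant subset of $X_q$ projects onto $Z$. So it contains every point over $Z_0$, and hence equals $X_q$. Two points over the same $z$ differ in at most one coordinate $m_j$, so they are doubly asymptotic.

(2) There is a homeomorphism $\bar g:q(W)\to q'(W)$ with $\bar gq=q'g$. Let $R$ realize $g$. Define $\Phi(z,(m_j))=(Rz,(m'_j))$, where
\[
m_j'=\begin{cases}\bar g(m_j)&\text{if }T^jz\in\Sigma,\\ q'f(RT^jz)&\text{otherwise.}\end{cases}
\]
This is an equivariant bijection of $X_q$ onto $X_{q'}$. The coordinate $m'_j$ is clearly continuous where $T^jz\notin\Sigma$. It is continuous at the other points because $\dist(m_j',\bar g(m_j))\to0$ as $\dist(T^jz,\Sigma)\to0$.

(3) The set $X_q$ is the image of $X_{\id}$ under $\id\times q^\Z$, so it depends continuously on $q$. Consider the Polish space of embeddings of $X$ into $Z\times W^\Z$, with the relation of having the same image. Its classes are closed. Saturations of open sets are open, because the classes are the orbits of $\Homeo(X)$. By \cite[Theorem~12.16]{Kec} there is a Borel transversal. The map that sends a member of the transversal to its image is injective and Borel, so it has a Borel inverse \cite[Corollary~15.2]{Kec}. This gives homeomorphisms $\psi_a:X\to X_{q_a}$ that depend on $a$ in a Borel way. The map $a\mapsto T_a=\psi_a^{-1}\tilde T\psi_a$ has a Borel graph, so it is Borel.
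\end{proof}

\section{Applications to dynamics on the Fra\"iss\'e fence}\label{sec:fraisse}

In this section we insert the fences $M_a$ of Section~\ref{sec:fences} into a minimal system so that the resulting space is always the Fra\"iss\'e fence. The base system is a product. One factor supplies the arcs and the other supplies the symmetries.

\subsection{The base system}

The first lemma is essentially the dyadic case of \cite[Theorem~8.3]{CDV}. We give a short proof because we need the lifting to preserve order.

\begin{lemma}\label{lem:base}
Let $O$ be the dyadic odometer. There are a fence $F\subseteq O\times[0,1]$ that projects onto $O$, satisfies $(\star)$ and has a degenerate fiber, and an order-preserving homeomorphism $T_F$ of $F$ that lifts $o\mapsto o+1$.
\end{lemma}

\begin{proof}
The strictly increasing affine maps of $[0,1]$ into itself are $1$-Lipschitz and form a convex, totally bounded set. So for each $n\ge1$ we can choose $k_n\ge1$ and a $2^{-n}$-dense family $(\beta_{n,i})_{i\in\Z/2^{k_n}}$ in this set, with $\beta_{n,0}=\id$ and $\|\beta_{n,i+1}-\beta_{n,i}\|_\infty\le2^{-n}$ for all $i$. Write $O=\prod_{n\ge1}\Z/2^{k_n}$, where addition is with carry, and put $\alpha_n^o=\beta_{n,o_n}$. Then $\|\alpha_n^{o+1}-\alpha_n^o\|_\infty\le2^{-n}$. Let
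\[
F=\{(o,(t_n))\in O\times[0,1]^\N:\ t_{n-1}=\alpha_n^o(t_n)\text{ for all }n\ge1\}.
\]
The injective map $(o,(t_n))\mapsto(o,t_0)$ identifies $F$ with the fence whose fiber over $o$ is $\bigcap_n\alpha_1^o\cdots\alpha_n^o[0,1]$. This fiber is degenerate if infinitely many $\alpha^o_n$ have slope at most $1/2$, which holds for some $o$.

Define $T_F(o,(t_n))=(o+1,(s_n))$, where
\[
s_n=\lim_{m\to\infty}\alpha_{n+1}^{o+1}\cdots\alpha_m^{o+1}(t_m).
\]
The terms with indices $m$ and $m+1$ differ by at most $2^{-m-1}$. So $T_F$ is a continuous order-preserving map of $F$ into itself, and $|s_n-t_n|\le2^{-n}$. Two points of one fiber with $|t_n-t'_n|\to0$ coincide, because the maps $\alpha_n^o$ are $1$-Lipschitz. Hence the same formula with $o-1$ defines the inverse of $T_F$.

To check $(\star)$, take $(o,(t_n))$ and $(o,(t'_n))$ with $t_0\le t'_0$, and fix $n$. Let $o'$ have the same digits as $o$ before place $n$ and zeros after place $n$. Choose its $n$-th digit so that $\alpha_n^{o'}(0)$ and $\alpha_n^{o'}(1)$ are within $2^{-n}$ of $t_{n-1}$ and $t_{n-1}'$. The fiber over $o'$ is the arc $\alpha_1^{o'}\cdots\alpha_n^{o'}[0,1]$, and its endpoints are within $2^{-n}$ of $t_0$ and $t_0'$.
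\end{proof}

The second factor is a generalized Morse system in the spirit of \cite{Kea}.

\begin{lemma}\label{lem:morse}
Let $K=\prod_{n\in\N}K_n$ be a product of finite groups. There are a zero-dimensional compact space $Y$, a homeomorphism $S$ of $Y$, a continuous right action of $K$ on $Y$ that commutes with $S$, and a continuous map $\kappa=(\kappa_n):Y\to K$, such that:
\begin{enumerate}
\item $\kappa(yk)=\kappa(y)k$ for all $y\in Y$ and $k\in K$;
\item the product of $(Y,S)$ with the dyadic odometer is minimal;
\item no two distinct points of $Y$ are doubly asymptotic.
\end{enumerate}
\end{lemma}

\begin{proof}
For each $n$ choose a list $(g_{n,i})_{i<p_n}$ of odd length $p_n\ge3$ in the subgroup $K_0\times\dots\times K_n$ of $K$. We require that every ordered pair of elements of this subgroup occurs as $(g_{n,i},g_{n,i+1})$ with $i$ in any prescribed residue class modulo $2^n$. Define words over $K$ by
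\[
u_0=1_K,\qquad u_{n+1}=(u_ng_{n,0})(u_ng_{n,1})\cdots(u_ng_{n,p_n-1}),
\]
where $uk$ is the word $u$ with every letter multiplied on the right by $k$. The length $l_n$ of $u_n$ is odd.

Let $Y$ consist of all $y=(\omega,(y_i))\in(\varprojlim\Z/l_n)\times K^\Z$ with the following property. For every $n$ and every $i\equiv-\omega\pmod{l_n}$, the \emph{$n$-block} $y_i\cdots y_{i+l_n-1}$ equals $u_nk$ for some $k\in K$. The condition for $n+1$ implies the condition for $n$, so $Y$ is nonempty by compactness. Let $S(\omega,(y_i))=(\omega+1,(y_{i+1}))$, let $K$ act by right multiplication on all letters, and let $\kappa(y)=y_0$. Then (1) holds.

Let $y,y'\in Y$ and $l_n>2N$. The window $[-N,N]$ of $y$ lies in two consecutive $n$-blocks $(u_nk)(u_nk')$. Any $(n+1)$-block of $y'$ contains two consecutive $n$-blocks whose letters agree with these in the factors $K_0,\dots,K_n$. Since $l_n$ is odd, this happens at positions in every residue class modulo $2^n$. So every residue class contains a $j$ such that $S^jy'$ and $y$ have the same $\omega$ modulo $l_n$, and agree on $[-N,N]$ in the factors $K_0,\dots,K_n$. Letting $N,n\to\infty$ proves (2).

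If $y$ and $y'$ are doubly asymptotic, they have the same $\omega$. Then $y_i^{-1}y'_i$ is constant on each $n$-block, and it tends to $1_K$ as $|i|\to\infty$. The blocks containing a given position increase to an unbounded interval. Hence $y=y'$.
\end{proof}

\subsection{Inserting the fences}

Let $W$, $\Lambda_n$, $q_a$ and $M_a$ be as in Section~\ref{sec:fences}. Apply Lemma~\ref{lem:morse} with $K_n=\Lambda_n$, and put
\[
Z=F\times Y,\qquad T=T_F\times S.
\]
A nonempty closed invariant subset of $Z$ projects onto $O\times Y$. By $(\star)$, every nonempty open subset of $F$ contains a whole fiber. So such an invariant set is dense, and $T$ is minimal.

Let $\{b_*\}$ be a degenerate fiber of $F$, lying over $o_*\in O$, and put $\Sigma=\{b_*\}\times Y$. The iterates of $\Sigma$ are pairwise disjoint. We make three further choices.
\begin{itemize}
\item Partition $O\setminus\{o_*\}$ into nonempty clopen sets $O_n$, $n\in\N$, that converge to $o_*$.
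\item On the part of $F$ over $O_n$, let $\theta_n$ be a continuous nondecreasing function of the height, with values in $[0,1]$, that maps some fiber onto $[0,1]$.
\item Let $\gamma_n:[0,1]\to W$ be nondecreasing affine paths in fibers of $W$ such that every path of this kind, constant or not, is the limit of a subsequence.
\end{itemize}
Define a continuous order-preserving map $f:Z\setminus\Sigma\to W$ by
\[
f(b,y)=\kappa_n(y)^{-1}\bigl(\gamma_n(\theta_n(b))\bigr)\qquad\text{if $b$ lies over }O_n.
\]

\begin{lemma}\label{lem:f}
\leavevmode
\begin{enumerate}
\item Let $y\in Y$, and let $m,m'$ lie in one fiber of $W$. There are $y_k\to y$ and pairs $b_k,b_k'\to b_*$, each pair in one nondegenerate fiber of $F$, such that $f(b_k,y_k)\to m$ and $f(b_k',y_k)\to m'$. In particular, $f$ is full.
\item Every $g\in\overline\Lambda$ is realized.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $m$ is not above $m'$. Choose $n_k\to\infty$ with $\gamma_{n_k}(0)\to m$ and $\gamma_{n_k}(1)\to m'$. Choose $b_k,b_k'$ in one fiber over $O_{n_k}$ with $\theta_{n_k}(b_k)=0$ and $\theta_{n_k}(b_k')=1$. Both sequences tend to $b_*$, since the fiber over $o_*$ is degenerate. Put $y_k=y\,\kappa_{n_k}(y)^{-1}$, where $K_{n_k}$ is regarded as a subgroup of $K$. Then $y_k\to y$ and $\kappa_{n_k}(y_k)=\id$, as required.

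(2) Write $g=\lim g_n$ with $g_n\in\Lambda_n$. Let $k=(g_n^{-1})_n\in K$ and $R(b,y)=(b,yk)$. Over $O_n$ we have $f\circ R=g_n\circ f$, so $R$ realizes $g$.
\end{proof}

\begin{proposition}\label{prop:isfraisse}
For every $a\in\cP$, the space $X_{q_a}$ is homeomorphic to the Fra\"iss\'e fence.
\end{proposition}

\begin{proof}
Write a point of $X_{q_a}$ as $((o,t),y,(m_j))$. Let $t_j$ be the height of $m_j$, and let $x_j\in2^\N\times\cantor$ be its base point. Consider the continuous map
\begin{equation}\label{eq:emb}
((o,t),y,(m_j))\longmapsto\Bigl((o,y,(x_j)),\ \tfrac14\Bigl(t+\sum_{j\in\Z}2^{-|j|}t_j\Bigr)\Bigr)
\end{equation}
into the product of a Cantor space with $[0,1]$. The nonempty level sets of $(o,y,(x_j))$ are of two kinds.

If $o\notin o_*+\Z$, then $(o,y)$ determines every $x_j$, and every $t_j$ is a continuous nondecreasing function of $t$. This is because $T_F$, $f$ and $q_a$ are order preserving. So the level set is a copy of the fiber of $F$ over $o$.

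If $o+i=o_*$, then the fiber of $F$ over $o$ is a point, and $(o,y)$ determines $m_j$ for all $j\ne i$. So the level set is a copy of a fiber of $M_a$, parametrized by $t_i$.

In both cases the level set is a point or an arc, and the second coordinate of \eqref{eq:emb} is injective on it. Hence \eqref{eq:emb} is a homeomorphism onto a fence, and the level sets are the components.

It remains to verify $(\star)$. Let $\mathcal E$ be the closure of the set of ordered pairs formed by the two endpoints of a nondegenerate component. Suppose that $\xi,\xi'$ lie in a component of the first kind, over $(b,y)$ and $(b',y)$. Choose nondegenerate fibers of $F$ whose endpoints converge to $b$ and $b'$. They do not lie over $o_*+\Z$, so together with $y$ they determine nondegenerate components of the first kind. The endpoints of these components converge to $\xi$ and $\xi'$, which are the only points over $(b,y)$ and $(b',y)$. Thus $(\xi,\xi')\in\mathcal E$.

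Suppose that $\xi,\xi'$ lie in a component of the second kind. Since $\mathcal E$ is invariant under the dynamics, we may assume that they lie over $(b_*,y)$. Their zeroth coordinates $m,m'$ lie in one fiber of $M_a\subseteq W$ and are fixed by $q_a$. Take $b_k,b_k',y_k$ from Lemma~\ref{lem:f}(1). The points over $(b_k,y_k)$ and $(b'_k,y_k)$ lie in one component of the first kind and converge to $\xi$ and $\xi'$. Since $\mathcal E$ is closed, $(\xi,\xi')\in\mathcal E$. Now apply Theorem~\ref{thm:BC}.
\end{proof}

\begin{theorem}\label{thm:fraisse}
Conjugacy of minimal homeomorphisms of the Fra\"iss\'e fence is a complete orbit equivalence relation.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:isfraisse} and parts (1) and (3) of Theorem~\ref{thm:general}, it suffices to show that $a\sim a'$ if and only if $T_{q_a}$ and $T_{q_{a'}}$ are conjugate.

If $a\sim a'$, Theorem~\ref{thm:fences} gives $g\in\overline\Lambda$ with $gq_a=q_{a'}g$. This $g$ is realized by Lemma~\ref{lem:f}(2), and Theorem~\ref{thm:general}(2) gives a conjugacy.

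Conversely, two doubly asymptotic points of $X_{q_a}$ have the same coordinate $o$, since the odometer is an isometry. They have the same coordinate $y$ by Lemma~\ref{lem:morse}(3). In view of Theorem~\ref{thm:general}(1), a doubly asymptotic class therefore embeds in an arc if $o\notin o_*+\Z$, and is a copy of $M_a$ otherwise. The fence $M_a$ contains uncountably many disjoint arcs, so it does not embed in an arc. Hence a conjugacy maps a copy of $M_a$ onto a copy of $M_{a'}$. By Theorem~\ref{thm:fences}, $a\sim a'$.
\end{proof}

\begin{remark}
A homeomorphism and its inverse have the same doubly asymptotic classes. So the same reduction shows that flip conjugacy of minimal homeomorphisms of the Fra\"iss\'e fence is complete.
\end{remark}

\section{Applications to dynamics on the infinite-dimensional torus}\label{sec:torus}

In this section we apply Theorem~\ref{thm:general} to a connected base. The section is independent of Sections~\ref{sec:fences} and~\ref{sec:fraisse}, and the letters $W,Y,Z,f,q_a$ receive new meanings. We take $\T=\R/10\Z$, identify $(-5,5)$ with an arc in $\T$, and write $|t|$ for the distance from $t\in\T$ to $0$.

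A map between compact spaces is a \emph{near-homeomorphism} if it is a uniform limit of homeomorphisms. We use three classical results.

\smallskip
\emph{Bing's shrinking criterion} \cite{Dav}. A continuous surjection $p:X\to X'$ of compact spaces is a near-homeomorphism if, for every $\eps>0$, there is $\psi\in\Homeo(X)$ with $\dist(p\psi,p)<\eps$ and $\diam\psi(p^{-1}(x'))<\eps$ for all $x'\in X'$.

\smallskip
\emph{Brown's theorem} \cite{Bro}. If all bonding maps of an inverse sequence of compact spaces are near-homeomorphisms, then its limit is homeomorphic to each of its terms.

\smallskip
\emph{The Glasner--Weiss theorem} \cite[Theorem~1]{GW}. Let $\sigma$ be a minimal homeomorphism of an infinite compact space $B$. Let $\mathcal G$ be a path-connected group of homeomorphisms acting minimally on a compact space $Y$. Let $\mathcal S$ be the set of conjugates of $\sigma\times\id$ by the maps $(b,y)\mapsto(b,g_by)$, where $b\mapsto g_b\in\mathcal G$ is continuous. Then the minimal homeomorphisms are residual in the closure of $\mathcal S$ in $\Homeo(B\times Y)$.

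\subsection{A path of rotations}

The kernel $e^{-d(x,y)}$ on $E$ is positive definite. Indeed, it is the product over $i\in\N$ of the positive definite kernels equal to $1$ if $x$ and $y$ agree at $i$, and to $e^{-w(i)}$ otherwise. So there is a separable real Hilbert space $H$, spanned by unit vectors $\delta_x$ for $x\in E$, with $\langle\delta_x,\delta_y\rangle=e^{-d(x,y)}$. It is infinite-dimensional, since $\delta_x\to0$ weakly as $w(x)\to\infty$.

The group $\Gamma$ acts orthogonally on $H$ by $h\delta_x=\delta_{hx}$. By Lemma~\ref{lem:lelek}(3), $h_n\to h$ strongly, and hence $h_n^{-1}\to h^{-1}$ strongly. The finite-dimensional spaces $H_n=\operatorname{span}\{\delta_x:x\subseteq[n]\}$ are $\Gamma_n$-invariant and have dense union. We identify $H$ with $\ell_2$ so that each $H_n$ is spanned by an initial segment of the standard basis. The orthogonal group $\mathrm O(N)$ acts on the first $N$ coordinates.

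Let $\Omega$ be the closed unit ball of $H$ with the weak topology. We regard it as a compact subset of $[-1,1]^\N\subseteq\T^\N$. The weak and norm topologies agree on the unit sphere, so $x\mapsto\delta_x$ is a $\Gamma$-equivariant topological embedding of $E$ into $\Omega$.

Every finite group acts freely on a torus, since it is the holonomy group of a closed flat manifold \cite{AK}. Choose tori $Y_n$ of finite positive dimension with free right actions of $\Gamma_n$. Then $K=\prod_n\Gamma_n$ acts on $Y=\prod_nY_n\cong\T^\N$. For $h\in\Gamma$ put $k_h=(h_n^{-1})_n\in K$.

\begin{lemma}\label{lem:path}
There are integers $N_0<N_1<\cdots$ and operators $A_t(y)$, for $t\ge0$ and $y\in Y$, such that $A_0(y)=\id$, the map $(t,y)\mapsto A_t(y)$ is continuous from $[0,n]\times Y$ to $\mathrm O(N_n)$ for every $n$, and
\[
\sup_{y\in Y}\|A_t(yk_h)v-A_t(y)h^{-1}v\|\to0\quad\text{as }t\to\infty
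\]
for all $h\in\Gamma$ and $v\in\bigcup_nH_n$.
\end{lemma}

\begin{proof}
We construct $A_t$ on $[0,n]$ by induction, with $N_n\ge\dim H_{n+1}$, so that
\begin{equation}\label{eq:frame}
A_n(yk)v=A_n(y)k_nv\qquad(y\in Y,\ k\in K,\ v\in H_n).
\end{equation}
For $n=0$ this holds because $\Gamma_0$ is trivial.

Identifying $(yk,v)$ with $(y,kv)$ in $Y_{n+1}\times H_{n+1}$ gives a Euclidean vector bundle over the compact manifold $Y_{n+1}/\Gamma_{n+1}$. This bundle embeds isometrically in a trivial one. Thus there are linear isometries $I(y)$ from $H_{n+1}$ into a Euclidean space, continuous in $y\in Y$, with $I(yk)=I(y)k_{n+1}$. We take this Euclidean space to be a block of coordinates of $\ell_2$ beyond the first $N_n$, and choose $N_{n+1}\ge\dim H_{n+2}$ large enough to include the block.

The restriction of $A_n(y)$ to $H_{n+1}$ and the map $I(y)$ have orthogonal ranges. For $s\in[0,1]$ and $\phi=\pi s/2$, let $P_s(y)$ be the rotation
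\begin{align*}
A_n(y)v&\longmapsto\cos\phi\,A_n(y)v+\sin\phi\,I(y)v,\\
I(y)v&\longmapsto-\sin\phi\,A_n(y)v+\cos\phi\,I(y)v\qquad(v\in H_{n+1}),
\end{align*}
extended by the identity on the orthogonal complement. Put $A_{n+s}(y)=P_s(y)A_n(y)$. Then $A_{n+1}(y)=I(y)$ on $H_{n+1}$, so \eqref{eq:frame} holds for $n+1$.

For $v\in H_n$ and $t=n+s$ we obtain
\[
A_t(yk_h)v-A_t(y)h_n^{-1}v=\sin\phi\;I(y)(h_{n+1}^{-1}v-h_n^{-1}v).
\]
The conclusion follows because $h_n^{-1}v\to h^{-1}v$.
\end{proof}

\subsection{Shrinking}

Let $Q=\prod_{m\ge1}[0,1]$ and
\[
W=\Omega\times Q\ \subseteq\ U=\T^\N\times\prod_{m\ge1}\T.
\]
The set $W$ is nowhere dense in $U$. Points of $U$ are written $(\xi,\eta)$. Let $F_m(a)\subseteq\Omega$ be the sets of Proposition~\ref{prop:sets} for the embedding $x\mapsto\delta_x$. Define $q_a\in C(W,W)$ by
\[
q_a(\xi,\eta)=\Bigl(\xi,\ \bigl(\eta_m\min\{1,\dist(\xi,F_m(a))\}\bigr)_{m\ge1}\Bigr),
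\]
where $\dist(\xi,\emptyset)=\infty$. Thus $q_a$ forgets the coordinate $\eta_m$ exactly when $\xi\in F_m(a)$. The map $a\mapsto q_a$ is Borel. Let $\bar q_a$ be the quotient map of $U$ that collapses the point preimages of $q_a$. Its range is compact and metrizable.

\begin{lemma}\label{lem:shrink}
Let $V$ be a neighborhood of $W$ in $U$, let $\eps>0$ and let $a\in\cP$.
\begin{enumerate}
\item Some homeomorphism $\psi$ of $U$ supported in $V$ satisfies $\diam\psi(W)<\eps$.
\item Some homeomorphism $\psi$ of $U$ supported in $V$ satisfies $\dist(\bar q_a\psi,\bar q_a)<\eps$ and $\diam\psi(q_a^{-1}(u))<\eps$ for all $u\in q_a(W)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Project $U$ onto sufficiently many, but finitely many, coordinates. The image of $W$ is a compact convex set in a Euclidean chart, and it has a neighborhood whose preimage lies in $V$. Shrink the convex set inside this neighborhood and leave the other coordinates unchanged.

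(2) Let $\delta>0$ be small. Choose an isotopy $(\vartheta_s)_{s\in[0,1]}$ of $\T$ supported in $[0,1+\delta]$, with $\vartheta_0=\id$, $\vartheta_s[0,1]\subseteq[0,1]$ and $\vartheta_1[0,1]\subseteq[0,\delta]$. For a given $m$, choose continuous functions $\chi(\xi)$ and $\chi'(\eta)$ with values in $[0,1]$ as follows. The first equals $1$ on $F_m(a)$ and vanishes outside the $\delta$-neighborhood of $F_m(a)$. The second does not depend on $\eta_m$, equals $1$ on $Q$, and vanishes unless $\eta$, with $\eta_m$ replaced by $0$, is within $\delta$ of $Q$. Let $\psi_m$ be the homeomorphism of $U$ that replaces $\eta_m$ by $\vartheta_{\chi(\xi)\chi'(\eta)}(\eta_m)$.

If $\psi_m$ moves a point, then this point and its image are close to two points of $F_m(a)\times Q$ that differ only in $\eta_m$. The closeness is uniform as $\delta\to0$. So $\psi_m$ is supported in $V$ for small $\delta$, and $\bar q_a\psi_m\to\bar q_a$ uniformly as $\delta\to0$.

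Let $\psi=\psi_1\cdots\psi_N$. It maps $W$ into itself, fixes $\xi$, and there changes each $\eta_m$ by a map that depends only on $\xi$. On a point preimage of $q_a$ the coordinate $\xi$ is constant, and so is $\eta_m$ whenever $\xi\notin F_m(a)$. These coordinates are still constant after applying $\psi$, and the remaining $\eta_m$ with $m\le N$ lie in $[0,\delta]$. So it suffices to take $N$ large and then $\delta$ small.
\end{proof}

\subsection{The base system}

Let $B=U/W$, and let $b_*\in B$ be the image of $W$. By Lemma~\ref{lem:shrink}(1) and Bing's criterion, $B$ is homeomorphic to $\T^\N$. We use such a homeomorphism to make $B$ a compact abelian group, and we fix a minimal rotation $\sigma$ of $B$. Put $Z=B\times Y$ and $\Sigma=\{b_*\}\times Y$.

Let $\mathcal G_n$ be the path component of the identity in the group of $\Gamma_n$-equivariant homeomorphisms of $Y_n$. Isotopies of the manifold $Y_n/\Gamma_n$ lift to $Y_n$, so the orbits of $\mathcal G_n$ are open and $\mathcal G_n$ is transitive. Apply the Glasner--Weiss theorem to $\mathcal G=\prod_n\mathcal G_n$. Every element of $\overline{\mathcal S}$ covers $\sigma$ and commutes with the action of $K$ on the second factor. Moreover, for each $n\ge1$ the set
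\[
\{T:\dist(T^j,\id)<1/n\text{ for some }j\ge n\}
\]
is open and contains $\mathcal S$. We can therefore fix a minimal $T\in\overline{\mathcal S}$ that lies in all these sets. In particular, no two distinct points of $(Z,T)$ are doubly asymptotic. The iterates of $\Sigma$ are pairwise disjoint.

To define $f$, we twist $Z\setminus\Sigma=(U\setminus W)\times Y$ by the rotations of Lemma~\ref{lem:path}. We first need a function that measures closeness to $W$ and is invariant under these rotations. For $n\ge1$ put
\[
\|\xi\|_n=\Bigl(\sum_{i<N_n}|\xi_i|^2\Bigr)^{1/2},\qquad \rho_n(\xi,\eta)=\max\{\|\xi\|_n-1,\ \dist(\eta,Q)\}.
\]
The functions $\rho_n\ge0$ increase with $n$, and they all vanish exactly on $W$. Let $\chi_n:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,\frac1{n+1}]$ and equal to $0$ on $[\frac1n,\infty)$. Define
\[
\lambda=\sum_{n\ge1}\chi_n\circ\rho_n:U\to[0,\infty].
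\]
The sum is locally finite off $W$, and all its terms equal $1$ on $W$. So $\lambda$ is continuous and $\lambda^{-1}(\infty)=W$.

If the $n$-th term is positive, then all earlier terms equal $1$. Hence $\lambda(\xi,\eta)\in(n-1,n]$ exactly when the $n$-th term is the last positive one. In that case $\|\xi\|_n<2$, so $\mathrm O(N_n)$ can be applied to the first $N_n$ coordinates of $\xi$. This preserves $\rho_m$ for all $m\ge n$, and therefore preserves $\lambda$. Consequently
\[
\Theta(\xi,\eta,y)=\bigl(A_{\lambda(\xi,\eta)}(y)\,\xi,\ \eta,\ y\bigr),
\]
understood as the identity where $\lambda=0$, is a homeomorphism of $(U\setminus W)\times Y$. Its inverse is given by the same formula with the inverse operators. It preserves $\lambda$, $\eta$ and $y$.

The compact convex set $W$ is an absolute retract. Choose a retraction $r:U\to W$ and define $f:Z\setminus\Sigma\to W$ by
\[
f(\Theta(u,y))=r(u).
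\]

\begin{lemma}\label{lem:ftorus}
Let $Z_f$ be the union of $\Sigma\times W$ and the graph of $f$. The map
\begin{equation}\label{eq:chart}
(u,y)\longmapsto\begin{cases}(\Theta(u,y),r(u))&\text{if }u\notin W,\\ ((b_*,y),u)&\text{if }u\in W\end{cases}
\end{equation}
is a homeomorphism of $U\times Y$ onto $Z_f$. The map $f$ is full, and $h\times\id_Q$ is realized for every $h\in\Gamma$.
\end{lemma}

\begin{proof}
The map \eqref{eq:chart} is a bijection. It is continuous at $W\times Y$ because $\Theta$ preserves $\lambda$ and $y$. Since $W$ is nowhere dense in $U$, it follows that $f$ is full.

Let $R(b,y)=(b,yk_h)$. By compactness it suffices to consider sequences $z_i=\Theta(\xi^i,\eta^i,y^i)$ with $(\xi^i,\eta^i)\to(\xi,\eta)\in W$. Then $f(z_i)\to(\xi,\eta)$ and $t_i=\lambda(\xi^i,\eta^i)\to\infty$. Also
\[
f(Rz_i)=r(\zeta^i,\eta^i),\qquad\text{where }\zeta^i=A_{t_i}(y^ik_h)^{-1}A_{t_i}(y^i)\,\xi^i.
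\]
Let $\bar\xi^i\in\ell_2$ be the truncation of $\xi^i$ to its first $N_{\lceil t_i\rceil}$ coordinates. These vectors have norm less than $2$ and converge weakly to $\xi$. For a fixed basis vector $v$ and large $i$, the corresponding coordinate of $\zeta^i$ is
\[
\langle A_{t_i}(y^i)\bar\xi^i,\ A_{t_i}(y^ik_h)v\rangle=\langle\bar\xi^i,h^{-1}v\rangle+o(1),
\]
by Lemma~\ref{lem:path}. This tends to $\langle h\xi,v\rangle$. Hence $f(Rz_i)\to(h\xi,\eta)$.
\end{proof}

\begin{proposition}\label{prop:istorus}
For every $a\in\cP$, the space $X_{q_a}$ is homeomorphic to $\T^\N$.
\end{proposition}

\begin{proof}
Let $X_q^n$ be the projection of $X_q$ to the coordinates $z$ and $m_j$, $|j|\le n$. Then $X_q$ is the inverse limit of the spaces $X_q^n$. There are natural commuting squares of surjections
\[
\begin{array}{ccc}
X_{\id}^{n+1}&\longrightarrow&X_{\id}^n\\
\downarrow&&\downarrow\\
X_{q_a}^{n+1}&\longrightarrow&X_{q_a}^n.
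\end{array}
\]
Fix $n$, and let $V$ be a neighborhood of $W$ in $U$ so small that the sets $T^{-j}((V/W)\times Y)$, $|j|\le n$, are pairwise disjoint. Over the $j$-th of these sets, the coordinates $m_i$ with $i\ne j$ are continuous functions of $z$. So the coordinates $(T^jz,m_j)$ and the map \eqref{eq:chart} identify this part of $X_{\id}^n$ with $V\times Y$. We call it the $j$-th chart.

For $n\ge1$, the nondegenerate point preimages of $X_{\id}^n\to X_{\id}^{n-1}$ are the sets $W\times\{y\}$ in the charts $j=\pm n$. Apply $\psi\times\id_Y$ in these two charts, where $\psi$ is given by Lemma~\ref{lem:shrink}(1) for a very small neighborhood of $W$. This verifies Bing's criterion. The nondegenerate point preimages of $X_{\id}^n\to X_{q_a}^n$ have the form $q_a^{-1}(u)\times\{y\}$ in the charts, and Lemma~\ref{lem:shrink}(2) verifies the criterion in the same way. So the top and vertical arrows are near-homeomorphisms.

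Compositions of near-homeomorphisms are near-homeomorphisms. Also, if $p$ and $p'p$ are near-homeomorphisms, then so is $p'$. Indeed, if homeomorphisms $\psi_1$ and $\psi_2$ approximate $p$ and $p'p$, then $\psi_2\psi_1^{-1}$ approximates $p'$. Hence the bottom arrows are near-homeomorphisms too. Brown's theorem now gives
\[
X_{q_a}\cong X_{q_a}^0\cong X_{\id}^0=Z_f\cong U\times Y\cong\T^\N.\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:torus}
Conjugacy of minimal homeomorphisms of $\T^\N$ is a complete orbit equivalence relation.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:istorus} and Theorem~\ref{thm:general}, it suffices to show that $a\sim a'$ if and only if $T_{q_a}$ and $T_{q_{a'}}$ are conjugate.

If $a\sim a'$, Proposition~\ref{prop:sets}(2) gives $h\in\Gamma$ with $hF_m(a)=F_m(a')$ for all $m$. Then $h\times\id_Q$ carries the point preimages of $q_a$ onto those of $q_{a'}$. Lemma~\ref{lem:ftorus} and Theorem~\ref{thm:general}(2) give a conjugacy.

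Conversely, let $\Phi:X_{q_a}\to X_{q_{a'}}$ be a conjugacy. In both systems the doubly asymptotic classes are exactly the fibers over $Z$. So $\Phi$ induces a homeomorphism $R$ of $Z$ commuting with $T$. The nondegenerate fibers are those over $\bigcup_jT^j\Sigma$. After composing $\Phi$ with a power of $T_{q_{a'}}$, we may therefore assume that $R(b_*,y)=(b_*,y')$ for some $y,y'\in Y$. The difference between the $B$-coordinates of $Rz$ and $z$ is a continuous $T$-invariant function of $z$, so it is constant. Thus $\Phi$ preserves the $B$-coordinate.

Identify the fibers over $(b_*,y)$ and $(b_*,y')$ with $q_a(W)$ and $q_{a'}(W)$. For $\eta\in Q$, consider those points of the first fiber which are limits of sequences in $X_{q_a}$ whose $B$-coordinates $(\xi^i,\eta^i)$ lie in $U\setminus W$ and satisfy $\eta^i\to\eta$. These points form exactly the set $q_a(\Omega\times\{\eta\})$. This follows from \eqref{eq:chart}, because $\Theta$ preserves the coordinate $\eta$ and $W$ is nowhere dense in $U$. The same description holds in the second fiber, and $\Phi$ respects it. Hence
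\[
\Phi\bigl(q_a(\Omega\times\{\eta\})\bigr)=q_{a'}(\Omega\times\{\eta\})\qquad\text{for all }\eta\in Q.
\]
Taking $\eta=0$, we see that $\Phi$ restricts to a homeomorphism of $\Omega\times\{0\}$. If $\eta$ is the $m$-th basis vector, then
\[
q_a(\Omega\times\{0\})\cap q_a(\Omega\times\{\eta\})=F_m(a)\times\{0\}.
\]
So this homeomorphism of $\Omega$ maps $F_m(a)$ onto $F_m(a')$ for every $m$. By Proposition~\ref{prop:sets}(3), $a\sim a'$.
\end{proof}

\begin{remark}
Both constructions use a free action of an infinite product of finite groups on the base. Such a group cannot act freely on a closed manifold, by Newman's theorem on small periodic homeomorphisms. We do not know whether conjugacy of minimal homeomorphisms is complete on some closed manifold.
\end{remark}

\begin{thebibliography}{DDSWY26b}

\bibitem[AK57]{AK} L. Auslander and M. Kuranishi, \emph{On the holonomy group of locally Euclidean spaces}, Ann. of Math. 65 (1957), 411--415.

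\bibitem[BC21]{BC} G. Basso and R. Camerlo, \emph{Fences, their endpoints, and projective Fra\"iss\'e theory}, Trans. Amer. Math. Soc. 374 (2021), 4501--4535.

\bibitem[BK96]{BK} H. Becker and A. S. Kechris, \emph{The Descriptive Set Theory of Polish Group Actions}, Cambridge University Press, 1996.

\bibitem[BY15]{BY} I. Ben Yaacov, \emph{Fra\"iss\'e limits of metric structures}, J. Symb. Log. 80 (2015), 100--115.

\bibitem[Bro60]{Bro} M. Brown, \emph{Some applications of an approximation theorem for inverse limits}, Proc. Amer. Math. Soc. 11 (1960), 478--483.

\bibitem[BV20]{BV} H. Bruin and B. Vejnar, \emph{Classification of one dimensional dynamical systems by countable structures}, arXiv:2006.14926.

\bibitem[CG01]{CaG} R. Camerlo and S. Gao, \emph{The completeness of the isomorphism relation for countable Boolean algebras}, Trans. Amer. Math. Soc. 353 (2001), 491--518.

\bibitem[CG19]{ChG} C. Chang and S. Gao, \emph{The complexity of the classification problems of finite-dimensional continua}, Topology Appl. 267 (2019).

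\bibitem[\v CDV26]{CDV} J. \v Cin\v c, U. B. Darji and B. Vejnar, \emph{Dynamics on fences} (also titled \emph{From dust to fences: lifting Cantor dynamics}), arXiv:2604.07088.

\bibitem[DDSWY26a]{DaiC} X. Dai, W. Deng, Y. Shi, T. Wu and Y. Yang, \emph{The Borel complexity of conjugacy for Cantor minimal systems}, arXiv:2609.12031.

\bibitem[DDSWY26b]{DaiM} X. Dai, W. Deng, Y. Shi, T. Wu and Y. Yang, \emph{The Borel complexity of conjugacy for minimal compact systems}, arXiv:2612.11836.

\bibitem[Dav86]{Dav} R. J. Daverman, \emph{Decompositions of Manifolds}, Academic Press, 1986.

\bibitem[DGKKK26]{DGKKK} K. Deka, F. Garc\'ia-Ramos, K. Kasprzak, P. Kunde and D. Kwietniak, \emph{The conjugacy and flip conjugacy problem for Cantor minimal systems}, arXiv:2609.14656.

\bibitem[Flo49]{Flo} E. E. Floyd, \emph{A nonhomogeneous minimal set}, Bull. Amer. Math. Soc. 55 (1949), 957--960.

\bibitem[Gao09]{Gao} S. Gao, \emph{Invariant Descriptive Set Theory}, CRC Press, 2009.

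\bibitem[GW79]{GW} S. Glasner and B. Weiss, \emph{On the construction of minimal skew products}, Israel J. Math. 34 (1979), 321--336.

\bibitem[Hjo00]{Hjo} G. Hjorth, \emph{Classification and Orbit Equivalence Relations}, American Mathematical Society, 2000.

\bibitem[KOT96]{KOT} K. Kawamura, L. G. Oversteegen and E. D. Tymchatyn, \emph{On homogeneous totally disconnected $1$-dimensional spaces}, Fund. Math. 150 (1996), 97--112.

\bibitem[Kea68]{Kea} M. Keane, \emph{Generalized Morse sequences}, Z. Wahrscheinlichkeitstheorie Verw. Gebiete 10 (1968), 335--353.

\bibitem[Kec95]{Kec} A. S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem[LU23]{LU} M. C. Laskowski and D. S. Ulrich, \emph{Most(?) theories have Borel complete reducts}, J. Symb. Log. 88 (2023), 418--426.

\bibitem[LP24]{LP} R. Li and B. Peng, \emph{Isomorphism of pointed minimal systems is not classifiable by countable structures}, arXiv:2401.11310.

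\bibitem[Pen25]{Peng} B. Peng, \emph{An anti-classification theorem for minimal homeomorphisms on the torus}, arXiv:2512.24031.

\bibitem[Usp90]{Usp} V. V. Uspenskij, \emph{On the group of isometries of the Urysohn universal metric space}, Comment. Math. Univ. Carolin. 31 (1990), 181--182.

\bibitem[Vej24]{Vej} B. Vejnar, \emph{Classification complexity of chaotic systems}, arXiv:2401.16983.

\bibitem[Zie16]{Zie} J. Zielinski, \emph{The complexity of the homeomorphism relation between compact metric spaces}, Adv. Math. 291 (2016), 635--645.

\end{thebibliography}

\end{document}
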